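\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\proj}{\operatorname{proj}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spherical diffraction from Parseval's identity]{Spherical diffraction of model sets:\\
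The diffraction formula from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bj\"orklund, Hartnick and Pogorzelski that uniform
regular model sets in commutative spaces have pure point spherical diffraction, and of their
formula for the diffraction coefficients. One compact operator yields an orthonormal basis of
continuous Hecke eigenfunctions, and the diffraction formula is Parseval's identity in this
basis. The amplitudes are the integrals of the eigenfunctions over the window. For the
Heisenberg group we evaluate them with a Poincar\'e series, so that no estimates on Laguerre
polynomials of large degree are needed. The hyperbolic plane is also treated.
\end{abstract}

\maketitle

\section{Introduction}

In the series \cite{BHP1, BHP2, BHP3}, Bj\"orklund, Hartnick and Pogorzelski developed a
diffraction theory for model sets in homogeneous spaces $X = K\backslash G$. The first two
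articles attach to a regular model set $\Lambda$ a uniquely ergodic dynamical system, its
\emph{hull}, and a measure $\eta_\Lambda$ on $K\backslash G/K$, its \emph{auto-correlation}.
The third shows that the spherical Fourier transform of $\eta_\Lambda$ is pure point if $(G,K)$
is a Gelfand pair and $\Lambda$ is uniform, and determines its coefficients. The purpose of the
present article is to prove these diffraction theorems by a short and self-contained argument.

The prototype is the abelian case, which goes back to Meyer, Hof and Schlottmann
\cite{Meyer, Hof, Schlottmann}. If $\Lambda$ is cut out by a window $W \subset H$ from a
lattice $\Gamma < G \times H$ of covolume $v$, then
\[
\widehat\eta_\Lambda = \frac{1}{v^2}\sum_{(\xi_1,\xi_2)\in\Gamma^\perp}
|\widehat{\one}_W(\xi_2)|^2\cdot\delta_{\xi_1}.
\]
This formula can be deduced from Poisson summation for $\Gamma$ \cite{RS}, or from Parseval's
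identity on the compact group $(G\times H)/\Gamma$ \cite[Sec.~4.4]{BHP3}. We will see that the
second derivation works in general, once characters are replaced by Hecke eigenfunctions.

A basic non-abelian example is the hyperbolic plane. There $\eta_\Lambda$ is encoded by an even
distribution $\xi_\Lambda$ on $\R$. A \emph{Mellin transform} of $\xi_\Lambda$ is a positive
measure $m$ on $\R\cup i\R$ such that
\[
\xi_\Lambda(\phi) = \int \bM\phi\, dm, \quad\text{where}\quad
\bM\phi(z) := \int_\R \phi(t)e^{tz/2}\,dt \qquad (\phi\in C_c^\infty(\R)_{\rm ev}).
\]

\begin{theorem}[Hyperbolic case, {\cite[Thm.~1.1]{BHP3}}]\label{ThmHyp}
The auto-correlation distribution of a weighted uniform regular model set in the hyperbolic
plane admits a pure point Mellin transform with support in $[-1,1]\cup i\R$.
\end{theorem}

This is a consequence of the following general result. Let $(G,K)$ be a Gelfand pair, and denote
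by $\cS^+(G,K)$ its space of positive-definite spherical functions. Let $\Gamma<G\times H$ be a
cocompact lattice of covolume $v$, and equip $Y := \Gamma\backslash(G\times H)$ with its invariant
probability measure. We call a continuous $K$-invariant function $u$ on $Y$ a \emph{Hecke
eigenfunction} of \emph{type} $\omega\in\cS^+(G,K)$ if it has the mean value property
\begin{equation}\label{MeanValue}
\int_K u(ykg)\,dk = u(y)\,\omega(g) \qquad (y\in Y,\ g\in G).
\end{equation}

\begin{theorem}[Pure point spherical diffraction]\label{ThmMain}
Let $\Lambda$ be a weighted uniform regular model set in $K\backslash G$ with lattice
$\Gamma<G\times H$ and window $W$. Then $L^2(Y)^K$ has a countable orthonormal basis $(u_j)$ of
Hecke eigenfunctions. For every such basis, with types $(\omega_j)$, the spherical diffraction
measure of $\Lambda$ is
\begin{equation}\label{MainFormula}
\widehat\eta_\Lambda = \frac{1}{v^2}\sum_j
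\Big|\int_W u_j(\Gamma(e,h))\,dh\Big|^2\cdot\delta_{\omega_j}.
\end{equation}
In particular, $\widehat\eta_\Lambda$ is pure point.
\end{theorem}

The last assertion is \cite[Thm.~1.3]{BHP3}. Grouping the terms of \eqref{MainFormula} by type
gives the formula of \cite[Sec.~4.2]{BHP3} in terms of the automorphic spectrum and the shadow
transform; see Corollary~\ref{CorShadow}.

For Heisenberg groups the sum \eqref{MainFormula} can be evaluated. We use the following
notation:
\begin{itemize}
\item $N_d := \R\times\C^d$ carries Lebesgue measure and the product
$(t,z)(t',z') = (t+t'+B_d(z,z'), z+z')$, where $B_d(z,z') := -\frac12\operatorname{Im}\langle z,z'\rangle$.
We set $K_d := U(1)^d$ and $G_d := N_d\rtimes K_d$, and identify bi-$K_d$-invariant functions on
$G_d$ with $K_d$-invariant functions on $N_d$.
\item $(G_d,K_d)$ is a Gelfand pair \cite[Cor.~13.2.3]{Wolf}. Its positive-definite spherical
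functions are \cite[Sec.~3.2]{Th}
\[
\omega_{0,\kappa}(t,z) = \prod_{l=1}^d J_0(\kappa_l|z_l|) \quad\text{and}\quad
\omega_{\tau,\alpha}(t,z) = e^{i\tau t}q_{\tau,\alpha}(z),
\]
where $\kappa\in\R_{\geq0}^d$, $\tau\in\R\setminus\{0\}$, $\alpha\in\N_0^d$ and
\[
q_{\tau,\alpha}(z) := e^{-|\tau||z|^2/4}\prod_{l=1}^d L_{\alpha_l}(|\tau||z_l|^2/2),\qquad
L_n(t) := \frac{e^t}{n!}\frac{d^n}{dt^n}(e^{-t}t^n).
\]
\item $\Xi<\R^2$ and $\Delta<\C^{d_1}\times\C^{d_2}$ are lattices of covolumes $v_\Xi$ and
$v_\Delta$. Each projects injectively and densely to both factors, and
$(B_{d_1}\oplus B_{d_2})(\Delta,\Delta)\subset\Xi$. Then $\Gamma := \Xi\times\Delta$ is a
cocompact lattice in $N_{d_1}\times N_{d_2}$, hence in $G\times H := G_{d_1}\times N_{d_2}$.
\item The window is $W := I\times W_o$, where $I$ is a compact interval and
$W_o\subset\C^{d_2}$ is a compact $K_{d_2}$-invariant set with null boundary, such as a product
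of annuli.
\item Dual lattices and Euclidean Fourier transforms refer to the characters
$e^{i\tau\cdot t}$ and $e^{i\operatorname{Re}\langle\sigma,z\rangle}$. For $\sigma\in\C^d$ we
write $|\sigma|\in\R_{\geq0}^d$ for the vector of moduli of its coordinates.
\end{itemize}

\begin{theorem}[Heisenberg case, {\cite[Thm.~1.4]{BHP3}}]\label{ThmHeis}
The model set $\Lambda$ in $N_{d_1}$ defined by these data has spherical diffraction
\begin{align*}
\widehat\eta_\Lambda ={}& \frac{1}{v_\Xi^2v_\Delta^2}\sum_{(\sigma_1,\sigma_2)\in\Delta^\perp}
|I|^2\,|\widehat{\one}_{W_o}(\sigma_2)|^2\cdot\delta_{\omega_{0,|\sigma_1|}}\\
&+\frac{1}{v_\Xi^2v_\Delta}
\sum_{\substack{(\tau_1,\tau_2)\in\Xi^\perp\\ \tau_1\neq0\neq\tau_2}}\;
\sum_{(\alpha,\beta)\in\N_0^{d_1+d_2}} c_{\rm vert}(\alpha,\beta,\tau_1,\tau_2)\cdot
\delta_{\omega_{\tau_1,\alpha}},
\end{align*}
where
\[
c_{\rm vert} = \frac{|\tau_1|^{d_1}|\tau_2|^{d_2}}{(2\pi)^{d_1+d_2}}\,
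|\widehat{\one}_I(\tau_2)|^2\,|\langle\one_{W_o},q_{\tau_2,\beta}\rangle|^2
\sum_{(\delta_1,\delta_2)\in\Delta}q_{\tau_1,\alpha}(\delta_1)\,q_{\tau_2,\beta}(\delta_2).
\]
\end{theorem}

The two covolume factors are suppressed in the February 2020 version of \cite{BHP3}. With
Lebesgue measure they are needed, since the atom at the constant function is the squared density
of $\Lambda$.

Let us compare the proofs. In \cite{BHP3} the diffraction measure is obtained from the
Godement--Plancherel theorem, and $L^2$ of the hull is identified with $L^2(Y)$ through the
parametrization map of \cite{BHP1}. Then $L^2(Y)$ is decomposed into irreducible representations
of $G\times H$, these are factored as tensor products, and two projection formulas identify the
coefficients. The Heisenberg case requires in addition twisted convolutions, a regularization of
the window and an appendix of Laguerre estimates. None of these steps occurs below. We use the
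fact that convolution operators on $Y$ have continuous kernels, once to find the invariant measure
on the hull and once to find the basis $(u_j)$. Because the $u_j$ are continuous, they can be
restricted to $H$, and one unfolding computes all the coefficients.

The tools themselves are classical. Diagonalizing Hecke operators by means of compact operators,
and expanding periodizations in the resulting basis, is the method of Selberg's pre-trace formula
\cite{Selberg, Tamagawa, GGPS}. The use of a Poincar\'e series as a reproducing kernel belongs to
the same circle of ideas. That pure point diffraction comes from complete reducibility of
$L^2(Y)^K$ under the Hecke algebra was already pointed out in an early arXiv version of
\cite{BHP2}. Unique ergodicity of the hull is due to \cite{BHP1, BHP2}. Our proof of it combines
the minimal norm argument of Alaoglu and Birkhoff \cite{AB} with Weyl's approximation of Riemann
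integrable functions, which is familiar for abelian model sets \cite{Moody}. For spectral measures
of general invariant random measures on commutative spaces we refer to \cite{BB}.

Section~\ref{SecPrelim} fixes notation. Section~\ref{SecHull} determines the invariant measure on
the hull, and Section~\ref{SecFormula} contains the proof of Theorem~\ref{ThmMain}.
Theorems~\ref{ThmHeis} and~\ref{ThmHyp} are deduced from it in Sections~\ref{SecHeis}
and~\ref{SecHyp} respectively.

\section{Preliminaries on Gelfand pairs and lattices}\label{SecPrelim}

\subsection{Notational conventions}

All groups are locally compact and second countable. The group $G$ is unimodular, and $K<G$ is a
compact subgroup with Haar probability measure $m_K$. Haar integrals are written with $dg$, $dh$,
$dk$. Inner products are linear in the first variable, and we set $\check f(g) := f(g^{-1})$ and
$f^*(g) := \overline{f(g^{-1})}$. By $C_c(G,K)$ we mean the convolution algebra of bi-$K$-invariant
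functions in $C_c(G)$. Functions on $X = K\backslash G$ are identified with left-$K$-invariant
functions on $G$.

\subsection{Spherical functions}

We assume that $(G,K)$ is a \emph{Gelfand pair}. This means that $C_c(G,K)$ is commutative or,
equivalently, that bounded bi-$K$-invariant measures commute under convolution
\cite[Thm.~9.8.1]{Wolf}. The set $\cS^+(G,K)$ consists of the continuous positive-definite
bi-$K$-invariant functions $\omega$ with $\omega(e)=1$ and
\begin{equation}\label{FunctEq}
\int_K\omega(gkg')\,dk = \omega(g)\omega(g') \qquad (g,g'\in G).
\end{equation}
It is locally compact and second countable in the weak-$*$ topology of $L^\infty(G)$. The
\emph{spherical Fourier transform}
\[
\widehat f(\omega) := \int_G f(g)\overline{\omega(g)}\,dg
\]
is a $*$-homomorphism $C_c(G,K)\to C_0(\cS^+(G,K))$; see \cite[Ch.~8 and 9]{Wolf}. Its image
separates points and has no common zero, so it is dense by the Stone--Weierstrass theorem.

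\begin{definition}\label{DefFT}
Let $\eta$ be a bi-$K$-invariant Radon measure on $G$. A positive Radon measure $\sigma$ on
$\cS^+(G,K)$ is a \emph{spherical Fourier transform} of $\eta$ if
\begin{equation}\label{FT}
\eta(f*f^*) = \sigma(|\widehat f|^2) \qquad (f\in C_c(G,K)).
\end{equation}
\end{definition}

By polarization, \eqref{FT} is equivalent to the identity
$\eta(f_1*f_2^*) = \sigma(\widehat{f_1*f_2^*})$ for $f_1,f_2\in C_c(G,K)$, which is the definition
in \cite{BHP3}. We will write down $\sigma$ explicitly, so we need only the easy half of
Godement's theorem \cite{Godement}.

\begin{lemma}[Uniqueness]\label{LemUnique}
At most one positive Borel measure $\sigma$ satisfies \eqref{FT}, and any such measure is Radon.
\end{lemma}

\begin{proof}
For $f\in C_c(G,K)$ the measure $|\widehat f|^2\sigma$ is finite. Its integral against
$\widehat{f_1}$ is $\eta(f_1*f*f^*)$, so by density it is determined by $\eta$. Since the open sets
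$\{\widehat f\neq0\}$ cover $\cS^+(G,K)$, the measure $\sigma$ is locally finite and determined by
$\eta$.
\end{proof}

\subsection{Cocompact lattices}

Let $\Gamma<G\times H$ be a cocompact lattice of covolume $v$, with elements
$\gamma=(\gamma_1,\gamma_2)$. We regard $G$ and $H$ as commuting subgroups of $G\times H$. The
space $Y=\Gamma\backslash(G\times H)$ has base point $o:=\Gamma$ and invariant probability measure
$m_Y$. We write $R(x)u(y):=u(yx)$ for the right regular representation on $L^2(Y)$. For a finite
measure or integrable function $p$ on $G$, $H$ or $G\times H$ we put $R(p):=\int R(x)\,dp(x)$.

If $F$ is a bounded Borel function on $G\times H$ with compact support, then its
\emph{periodization} $\cP F(ox):=\sum_{\gamma\in\Gamma}F(\gamma x)$ is bounded, since $Y$ is
compact. For $u\in L^1(Y)$ we have the unfolding formula
\begin{equation}\label{Unfold}
\int_Y\cP F\cdot u\,dm_Y = \frac1v\int_{G\times H}F(x)\,u(ox)\,dx.
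\end{equation}

\begin{lemma}[Smoothing]\label{LemSmooth}
For $F\in C_c(G\times H)$ the operator $R(F)$ is compact on $L^2(Y)$ and maps $L^2(Y)$ boundedly
into $C(Y)$.
\end{lemma}

\begin{proof}
By \eqref{Unfold}, $R(F)$ is the integral operator with kernel
$(ox,ox')\mapsto v\sum_\gamma F(x^{-1}\gamma x')$. The sum is locally finite, so this kernel is
continuous on the compact space $Y\times Y$.
\end{proof}

\section{The hull and the auto-correlation}\label{SecHull}

\subsection{General setting}

From now on $\Gamma$ projects injectively to $G$ and has dense image $\Gamma_H$ in $H$. In
particular, the orbit $oG$ is dense in $Y$. The \emph{window} $W\subset H$ is a relatively compact
Borel set whose boundary has Haar measure zero. Regular windows in the sense of
\cite[Def.~2.6]{BHP1} have these properties, and their other properties will not be used.

The space $M^+(X)$ of positive Radon measures on $X$ is metrizable in the vague topology, and $G$
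acts on it continuously from the right. For $y=\Gamma(g,h)\in Y$ we define
\[
\mu_y := \sum_{\gamma\in\Gamma}\one_W(\gamma_2h)\,\delta_{K\gamma_1g}\in M^+(X).
\]
Then $\mu_{yg}=\mu_y g$ for $g\in G$, and $\mu_y(f)=\cP(f\otimes\one_W)(y)$ for $f\in C_c(X)$.
The \emph{weighted model set} $\Lambda$ is the measure $\mu_o$, and its \emph{hull} is the orbit
closure $\Omega:=\overline{\mu_oG}\subset M^+(X)$.

\subsection{The invariant measure}

\begin{proposition}[Unique ergodicity]\label{PropUE}
The push-forward $\nu$ of $m_Y$ under $y\mapsto\mu_y$ is the unique $G$-invariant probability
measure on $\Omega$.
\end{proposition}

As $G$ need not be amenable, we use the following substitute for F\o lner averages.

\begin{lemma}[Uniform averaging]\label{LemAverage}
For every $\Psi\in C(Y)$ and $\epsilon>0$ there is a probability measure $p$ on $G$ such that
$\|R(p)\Psi-m_Y(\Psi)\|_\infty\leq\epsilon$.
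\end{lemma}

\begin{proof}
We may assume $m_Y(\Psi)=0$. Choose probability densities $a\in C_c(G)$ and $b\in C_c(H)$ with
$\|R(b)\Psi-\Psi\|_\infty\leq\epsilon/2$. The closed convex hull of $R(G)\Psi$ in $L^2(Y)$ has a
unique element $u$ of minimal norm, which is therefore $G$-invariant. The function
$R(a\otimes b)u=R(b)u$ has mean zero, is $G$-invariant, and is continuous by
Lemma~\ref{LemSmooth}. Since $oG$ is dense, it vanishes.

Now approximate $u$ in $L^2(Y)$ by $R(p_0)\Psi$, where $p_0$ is a finitely supported probability
measure on $G$. By Lemma~\ref{LemSmooth} we can achieve
$\|R(a\otimes b)R(p_0)\Psi\|_\infty\leq\epsilon/2$. For $p:=a*p_0$ this reads
$\|R(p)R(b)\Psi\|_\infty\leq\epsilon/2$, whence $\|R(p)\Psi\|_\infty\leq\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropUE}]
For $f\in C_c(X)$, the sum defining $\mu_y(f)$ is locally finite in $(g,h)$, and its terms are
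continuous wherever $h$ lies outside the null set $\Gamma_H\partial W$. Thus $y\mapsto\mu_y$ is
continuous at almost every point. Since $oG$ is dense, $\mu_y\in\Omega$ at each such point. Hence
$\nu$ is an invariant probability measure on $\Omega$.

Let $\nu'$ be another one, let $Q:M^+(X)\to\R$ be bounded and continuous, and let $\epsilon>0$.
The function $y\mapsto Q(\mu_y)$ is bounded and almost everywhere continuous, with integral
$\nu(Q)$. It therefore has a majorant $\Psi\in C(Y)$ with $m_Y(\Psi)\leq\nu(Q)+\epsilon$. With $p$
as in Lemma~\ref{LemAverage} we get
\[
\int_G Q(\mu g)\,dp(g)\leq\nu(Q)+2\epsilon
\]
for all measures $\mu=\mu_y$, in particular on the orbit $\mu_oG$. The left-hand side is
continuous in $\mu$ by dominated convergence, so the inequality holds on all of $\Omega$.
Integrating it against the invariant measure $\nu'$ gives $\nu'(Q)\leq\nu(Q)+2\epsilon$. Letting
$\epsilon\to0$ and replacing $Q$ by $-Q$, we find $\nu'=\nu$.
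\end{proof}

If $W$ has positive measure, then $\nu\neq\delta_0$. By uniqueness the zero measure is then not in
$\Omega$, so $\Omega$ is also the punctured hull used in \cite{BHP3}.

\subsection{Auto-correlation and spherical diffraction}

Following \cite{BHP2, BHP3}, the \emph{auto-correlation} $\eta_\Lambda$ is the bi-$K$-invariant
Radon measure on $G$ with $\eta_\Lambda(f*f^*)=\int_\Omega|\mu(f)|^2\,d\nu(\mu)$ for all
$f\in C_c(G,K)$. The \emph{spherical diffraction measure} $\widehat\eta_\Lambda$ is its spherical
Fourier transform. By Proposition~\ref{PropUE} the defining identity becomes
\begin{equation}\label{Autocorr}
\eta_\Lambda(f*f^*) = \|\cP(f\otimes\one_W)\|^2_{L^2(Y)} \qquad (f\in C_c(G,K)).
\end{equation}
Unfolding the right-hand side shows that such a measure exists: it is the bi-$K$-average of
$v^{-1}\sum_\gamma m_H(W\cap\gamma_2W)\,\delta_{\gamma_1}$, where $m_H$ is the Haar measure of $H$.

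\section{Diffraction coefficients of uniform model sets}\label{SecFormula}

\subsection{A basis of Hecke eigenfunctions}

The next result holds for every cocompact lattice in $G\times H$, with no assumption on its
projections. In particular, $H$ may be trivial.

\begin{proposition}[Existence of an eigenbasis]\label{PropBasis}
The space $\cH:=L^2(Y)^K$ has a countable orthonormal basis of Hecke eigenfunctions.
\end{proposition}

\begin{proof}
Let $P:=R(m_K)$ be the orthogonal projection onto $\cH$. For $g\in G$ consider the operator
\[
A_g := PR(g)|_{\cH} = R(m_K*\delta_g*m_K)|_{\cH},\qquad A_gu(y)=\int_K u(ykg)\,dk.
\]
We have $A_g^*=A_{g^{-1}}$. The $A_g$ commute with $R(H)$, and they commute with each other
because $(G,K)$ is a Gelfand pair.

Let $(F_n)$ be an approximate identity in $C_c(G\times H)$, and put
\[
T_n := PR(F_n)|_{\cH} = \int_{G\times H}F_n(g,h)\,A_gR(h)\,dg\,dh.
\]
Then $T_n\to\mathrm{Id}$ strongly, and $T_n$ and $T_n^*$ commute with every $A_g$. By
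Lemma~\ref{LemSmooth}, $T_n$ is compact and maps $\cH$ boundedly into $C(Y)$. Choose
$\epsilon_n>0$ so small that
\[
T := \sum_n\epsilon_nT_nT_n^*
\]
converges absolutely in the norm of operators $\cH\to C(Y)$. Then $T$ is compact and self-adjoint,
takes values in $C(Y)$, and commutes with every $A_g$. It is also injective: if $Tu=0$, then
$T_n^*u=0$ for all $n$, so $\|u\|^2=\lim\langle T_nu,u\rangle=0$.

By the spectral theorem, $\cH$ is the orthogonal sum of countably many finite-dimensional
eigenspaces of $T$. The eigenvalues are non-zero, so these spaces consist of continuous functions.
On each of them the commuting normal operators $A_g$ can be diagonalized simultaneously. This
gives an orthonormal basis of continuous functions $u_j$ with $A_gu_j=\omega_j(g)u_j$, which is
\eqref{MeanValue}. Finally, $\omega_j(g)=\langle R(g)u_j,u_j\rangle$ is continuous,
positive-definite and bi-$K$-invariant with $\omega_j(e)=1$. It satisfies \eqref{FunctEq} because
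$A_gA_{g'}=\int_KA_{gkg'}\,dk$.
\end{proof}

\subsection{The diffraction formula}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
A basis exists by Proposition~\ref{PropBasis}; let $(u_j)$ be any such basis. For a bounded Borel
function $r$ on $H$ with compact support put
\[
c_j(r) := \frac1v\int_H r(h)\,\overline{u_j(oh)}\,dh.
\]
Let $f\in C_c(G,K)$, so that $\cP(f\otimes r)\in\cH$. We unfold, substitute $kg$ for $g$, average
over $k\in K$ and apply \eqref{MeanValue}:
\begin{equation}\label{Key}
\langle\cP(f\otimes r),u_j\rangle
= \frac1v\int_H\int_G r(h)f(g)\int_K\overline{u_j(ohkg)}\,dk\,dg\,dh
= c_j(r)\,\widehat f(\omega_j).
\end{equation}
By \eqref{Autocorr} and Parseval's identity,
\[
\eta_\Lambda(f*f^*) = \sum_j|c_j(\one_W)|^2\,|\widehat f(\omega_j)|^2.
\]
Thus the measure \eqref{MainFormula} satisfies \eqref{FT}. By Lemma~\ref{LemUnique} it is the
unique spherical Fourier transform of $\eta_\Lambda$.
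\end{proof}

\subsection{The shadow transform}

It remains to express the result in the language of \cite{BHP3}. The set $\cS^+(G,K)$ parametrizes
the classes of irreducible unitary representations $\pi_\omega$ with a $K$-fixed unit vector $w$,
via $\omega(g)=\langle w,\pi_\omega(g)w\rangle$ \cite[Thm.~8.4.8]{Wolf}. Let $\proj_\omega$ be the
projection of $L^2(Y)$ onto its $\pi_\omega$-isotypical component. The \emph{spherical automorphic
spectrum} $\spec(\Gamma)$ is the set of $\omega$ with $\proj_\omega\neq0$. The \emph{shadow
transform} of $r$ is the family of vectors $\cS_\Gamma(r)(\omega)$ characterized by
\begin{equation}\label{ShadowDef}
\proj_\omega\cP(f\otimes r) = \widehat f(\check\omega)\cdot\cS_\Gamma(r)(\omega)
\qquad (f\in C_c(G,K)).
\end{equation}

\begin{corollary}[Shadow transform formula]\label{CorShadow}
The set $\spec(\Gamma)$ is the set of types $\omega_j$. The shadow transform exists and is given
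by $\cS_\Gamma(r)(\omega)=\sum_{j:\,\omega_j=\check\omega}c_j(r)u_j$. Consequently,
\[
\widehat\eta_\Lambda=\sum_{\omega\in\spec(\Gamma)}\|\cS_\Gamma(\one_W)(\omega)\|^2\cdot
\delta_{\check\omega}.
\]
\end{corollary}

\begin{proof}
We have $\langle u_j,R(g)u_j\rangle=\check\omega_j(g)$. A cyclic representation is determined by
the matrix coefficient of its cyclic vector, so $u_j$ generates a copy of $\pi_{\check\omega_j}$.
Hence $\proj_\omega u_j$ equals $u_j$ if $\omega_j=\check\omega$, and vanishes otherwise. Every
non-zero $\pi_\omega$-isotypical component meets $\cH$ non-trivially, so
$\spec(\Gamma)=\{\check\omega_j\}$. Applying this to the basis $(\overline{u_j})$, whose types are
$\overline{\omega_j}=\check\omega_j$, we get $\spec(\Gamma)=\{\omega_j\}$ as well.

The series for $\cS_\Gamma(r)(\omega)$ converges by \eqref{Key} and Bessel's inequality, applied
to some $f$ with $\widehat f(\check\omega)\neq0$. It satisfies \eqref{ShadowDef} by \eqref{Key}.
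The last formula is \eqref{MainFormula} with the terms grouped by type.
\end{proof}

\section{Virtually nilpotent examples: Heisenberg groups}\label{SecHeis}

We use the notation of Theorem~\ref{ThmHeis}, so that $K=K_{d_1}$ and $v=v_\Xi v_\Delta$. We also
put $V:=\C^{d_1+d_2}$, $N:=N_{d_1}\times N_{d_2}=\R^2\times V$ and $L:=K_{d_1}\times K_{d_2}$.

\subsection{The choice of basis}

The space $Y/K$ is the nilmanifold $M:=\Gamma\backslash N$. So is
$\Gamma\backslash(N\rtimes L)/L$, and $(N\rtimes L,L)$ is a Gelfand pair, being a product of two.
Apply Proposition~\ref{PropBasis} to this pair, with trivial second factor. We obtain an
orthonormal basis of $L^2(M)$ consisting of continuous functions $u_j$ with
\begin{equation}\label{MeanNil}
\int_L u_j(y\,k(n))\,dk = u_j(y)\,\phi_j(n) \qquad (y\in M,\ n\in N),
\end{equation}
where $\phi_j\in\cS^+(N\rtimes L,L)$. By \eqref{FunctEq} and $L$-invariance,
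$\phi_j=\omega_j\otimes\omega_j'$ is the product of its restrictions to $N_{d_1}$ and $N_{d_2}$,
and these are positive-definite spherical functions. We use \eqref{MeanNil} for three kinds of
elements $n$.
\begin{enumerate}[(a)]
\item For $n\in N_{d_1}$ it says that $u_j$ is a Hecke eigenfunction of type $\omega_j$ for
$(G,K)$. Thus Theorem~\ref{ThmMain} applies to the basis $(u_j)$.
\item For $n=h\in N_{d_2}$ it gives, since $W$ is $K_{d_2}$-invariant,
\begin{equation}\label{WindowInt}
\int_W u_j(oh)\,dh = u_j(o)\int_W\omega_j'(h)\,dh.
\end{equation}
\item For central $n=(t,0)$ it gives $u_j(yn)=e^{i\tau\cdot t}u_j(y)$, where
$\tau=(\tau_1,\tau_2)$ consists of the central parameters of $\omega_j$ and $\omega_j'$. As $\Xi$
acts trivially on $M$, we have $\tau\in\Xi^\perp$. As $\Xi$ projects densely to both coordinates,
either $\tau=0$ or $\tau_1\neq0\neq\tau_2$.
\end{enumerate}

\subsection{The horizontal contribution}

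The $u_j$ with $\tau=0$ form an orthonormal basis of the space $L^2(V/\Delta)$ of functions
invariant under the center. We replace them by the characters
$e^{i\operatorname{Re}\langle\sigma,z\rangle}$, $\sigma\in\Delta^\perp$. These form another
orthonormal basis of that space. They satisfy \eqref{MeanNil} with
$\omega_{0,|\sigma_1|}\otimes\omega_{0,|\sigma_2|}$, because
$J_0(s)=\frac1{2\pi}\int_0^{2\pi}e^{is\cos\theta}\,d\theta$. The integral of such a character over
$W$ has modulus $|I|\,|\widehat{\one}_{W_o}(\sigma_2)|$. Their contribution to \eqref{MainFormula}
is therefore the first sum in Theorem~\ref{ThmHeis}.

\subsection{The vertical contribution}

Fix $\tau\in\Xi^\perp\setminus\{0\}$ and $(\alpha,\beta)\in\N_0^{d_1+d_2}$. Put
$q:=q_{\tau_1,\alpha}\otimes q_{\tau_2,\beta}$ and $\phi(t,z):=e^{i\tau\cdot t}q(z)$. In view of
\eqref{WindowInt}, only one quantity remains to be computed.

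\begin{lemma}[Reproducing kernel]\label{LemKernel}
We have
\[
\sum_{j:\,\phi_j=\phi}|u_j(o)|^2 = \frac{v_\Delta}{\|q\|_{L^2(V)}^2}\sum_{\delta\in\Delta}q(\delta).
\]
\end{lemma}

\begin{proof}
Since $\tau\in\Xi^\perp$, the function $\phi$ is $\Xi$-invariant, and we may form the Poincar\'e
series
\[
\theta(on) := \sum_{\gamma\in\Xi\backslash\Gamma}\phi(\gamma n),\qquad
\theta(o)=\sum_{\delta\in\Delta}q(\delta).
\]
It converges absolutely and locally uniformly, because $q$ is a polynomial times a Gaussian. By
\eqref{FunctEq} each left translate of $\phi$ has the mean value property \eqref{MeanNil} of type
$\phi$, and hence so does $\theta$. Eigenvectors of a normal operator with different eigenvalues
are orthogonal, so $\theta\perp u_j$ whenever $\phi_j\neq\phi$.

Let $u\in C(M)$ satisfy \eqref{MeanNil} with type $\phi$. By (c) the function $u\overline\phi$ on
$N$ does not depend on the central variable. Unfolding and then averaging over $L$, we obtain
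\[
\langle u,\theta\rangle = \frac{v_\Xi}{v}\int_V u(o(0,z))\,q(z)\,dz = \lambda\,u(o),
\qquad \lambda:=\frac{\|q\|^2_{L^2(V)}}{v_\Delta}.
\]
We apply this to $u=\theta$ and to $u=u_j$. Parseval's identity then gives
$\lambda\,\theta(o)=\|\theta\|^2=\lambda^2\sum_{j:\,\phi_j=\phi}|u_j(o)|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmHeis}]
From $\int_0^\infty L_n(t)^2e^{-t}\,dt=1$ and polar coordinates we get
\[
\|q\|^2_{L^2(V)}=(2\pi)^{d_1+d_2}|\tau_1|^{-d_1}|\tau_2|^{-d_2}.
\]
Moreover, $|\int_W\omega_{\tau_2,\beta}(h)\,dh|
=|\widehat{\one}_I(\tau_2)|\,|\langle\one_{W_o},q_{\tau_2,\beta}\rangle|$. By \eqref{WindowInt} and
Lemma~\ref{LemKernel}, the indices $j$ with $\phi_j=\phi$ thus contribute
\[
v^{-2}\,v_\Delta\,c_{\rm vert}(\alpha,\beta,\tau_1,\tau_2)\cdot\delta_{\omega_{\tau_1,\alpha}}
\]
to \eqref{MainFormula}. All terms of \eqref{MainFormula} are non-negative, so we may sum over
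$\tau$, $\alpha$ and $\beta$ and add the horizontal contribution.
\end{proof}

\section{Semisimple examples: the hyperbolic plane}\label{SecHyp}

Let $G=\mathrm{SL}_2(\R)$ and $K=\mathrm{SO}_2(\R)$. We write
$a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$ and
$n_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, and normalize Haar measure as
$dt\,ds\,dk$ in the coordinates $a_tn_sk$. We recall two classical facts; see \cite{Lang}, in
particular Chapter~V.
\begin{itemize}
\item The Harish transform $\bH f(t):=e^{t/2}\int_\R f(a_tn_s)\,ds$ is a $*$-isomorphism
$C_c^\infty(G,K)\to C_c^\infty(\R)_{\rm ev}$. Its inverse, given by Abel's inversion formula, is
continuous.
\item The positive-definite spherical functions can be written as $\omega_z=\omega_{-z}$ with
$z\in Z:=[-1,1]\cup i\R$, in such a way that $\widehat f(\omega_z)=\bM(\bH f)(z)$.
\end{itemize}
The \emph{auto-correlation distribution} of $\Lambda$ is $\xi_\Lambda:=\eta_\Lambda\circ\bH^{-1}$
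\cite{BHP2}.

\begin{proof}[Proof of Theorem~\ref{ThmHyp}]
Choose $z_j\in Z$ with $\omega_{z_j}$ the type of $u_j$, and set
$m:=\frac12\sum_j|c_j(\one_W)|^2(\delta_{z_j}+\delta_{-z_j})$. By Theorem~\ref{ThmMain} and
polarization,
\begin{equation}\label{MellinPolar}
\xi_\Lambda(\phi*\psi^*)=\int_Z\bM\phi\cdot\overline{\bM\psi}\,dm
\qquad (\phi,\psi\in C_c^\infty(\R)_{\rm ev}).
\end{equation}
We have to remove $\psi$. Fix $\psi\geq0$ with integral $1$, and put
$\psi_\epsilon(t):=\epsilon^{-1}\psi(t/\epsilon)$ for $0<\epsilon\leq1$. Then
$\bM\psi_\epsilon(z)=\bM\psi(\epsilon z)$, and $|\bM\psi|\geq1/2$ on some disc $\{|z|\leq c\}$. A
distribution has finite order on each compact set, so for some $A>0$ we have
\[
m(\{|z|\leq c/\epsilon\})\leq4\,\xi_\Lambda(\psi_\epsilon*\psi_\epsilon^*)=O(\epsilon^{-A}).
\]
Thus $m$ is a Radon measure of polynomial growth. Since $\bM\phi$ decays rapidly on $i\R$, it is
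$m$-integrable. As $\epsilon\to0$ we have $\bM\psi_\epsilon\to1$ boundedly on $Z$, and
$\phi*\psi_\epsilon^*\to\phi$ in $C_c^\infty(\R)$. Dominated convergence in \eqref{MellinPolar}
now yields $\xi_\Lambda(\phi)=\int_Z\bM\phi\,dm$.
\end{proof}

\end{document}
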